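\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
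\newcommand{\cyc}{\mathfrak{S}}
\newcommand{\half}{\tfrac12}
\newcommand{\ou}{{\overline{1}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[Superizations beyond dimension eleven]{Superizations of homogeneous spin manifolds\\ and superconnections beyond dimension eleven}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
By a theorem of Santi, every algebra of supersymmetry $\fg=\fg_0+S$ adapted to a homogeneous spin manifold $M_0=G_0/H$ defines a homogeneous supermanifold, called a superization of $M_0$. We classify these algebras when $n=\dim M_0\geq 12$ and the Dirac current is equivariant under the orthogonal algebra: either $[S,S]=0$, or the superization is the Poincar\'e superspacetime. The signature and the number of spinors are arbitrary, $R$-symmetry is allowed, and $M_0$ need not be symmetric or reductive. The bound $12$ is sharp, and the sharp bound for Lie algebras is $16$. Homogeneity can also be removed: for $n\geq12$, every superconnection satisfying the usual torsion constraints is flat after a unique correction. In Lorentzian signature and without $R$-symmetry, $M_0$ is flat as soon as the odd part has dimension at least $\half\dim S+50n$, and the fraction $\half$ is optimal.

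\tableofcontents

\section*{Introduction}

Supergravity in dimension eleven has curved backgrounds on which every spinor extends to a Killing spinor (\cite{FP}). Their symmetries form Lie superalgebras $\fg=\fg_0+S$ in which the stabilizer acts on $S$ by the spin representation. Santi \cite{Sa} took this property as the definition of an algebra of supersymmetry \emph{adapted} to a homogeneous spin manifold $M_0=G_0/H$, in any dimension and signature. He proved that each adapted algebra defines a \emph{superization} $M=G/H$, and he described its Killing fields when $M_0$ is symmetric. He also extended to supermanifolds Wang's theorem on invariant connections (see \cite{Ed} for principal bundles). These theorems translate geometry into algebra. They leave open which algebras exist, and hence which superizations and superconnections.

Later work on this question assumes that the Dirac current $\Gamma:S\times S\to V=\fg_0/\fh$ is $\so(V)$-equivariant, as it is in supergravity. We call such a current \emph{standard}. Then $\fg$ is a filtered deformation of a subalgebra of the Poincar\'e superalgebra $\fp$, and it is governed by the Spencer cohomology group $H^{2,2}(\fp_-,\fp)$. Figueroa-O'Farrill and Santi found that this group is $\Lambda^4V$ in dimension eleven (\cite{FS1,FS2}). For various spinor modules it has been computed in dimensions two to six (\cite{B3,MF,MFS1,BF,MFS2}), and Beckett has set up the theory in arbitrary dimension (\cite{B1,B2}). We know of no computation above dimension eleven. Nahm's bound \cite{N} concerns the spins in a unitary multiplet, and the classification in \cite{AS} concerns prolongations of $\fp$ rather than deformations.

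This paper settles the question for standard currents in all dimensions above eleven. Its sections are arranged as follows.

\medskip
Section \ref{s:prel} fixes the definitions and recalls what we use from \cite{Sa}.

\medskip
Section \ref{s:jac} contains the algebraic core, a vanishing theorem for the Jacobi identity on three spinors. The proof uses only the weights of the spin representation. The idea of testing a Bianchi identity on triples of weight vectors comes from the theory of Berger algebras (\cite{MS,Ga}).

\medskip
Section \ref{s:main} derives the classification.

\begin{theorem}\label{A}
Let $\fg=\fg_0+S$ be an algebra of supersymmetry with standard Dirac current, adapted to $M_0=G_0/H$. If $\dim M_0\geq12$, then either $[S,S]=0$, or $M_0$ is flat and the superization is the Poincar\'e superspacetime. For adapted Lie algebras, $\dim M_0\geq16$ implies that $[S,S]=0$ or $M_0$ is flat. Neither bound can be lowered.
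\end{theorem}

The two borderline examples are $\mathfrak{osp}(8|4)$ on $AdS_4\times S^7$ and $\mathfrak e_8$ on $S^{15}$. We also obtain $H^{2,2}(\fp_-,\fp)=0$ for all $n\geq12$.

\medskip
Section \ref{s:conn} treats superconnections. Wang's theorem needs a transitive group. For connections that satisfy the torsion constraints of supergravity, no group is needed.

\begin{theorem}\label{B}
On a supermanifold of even dimension $n\geq12$, every connection satisfying the constraints \eqref{constr} has a unique correction along the even directions which is locally isomorphic to the canonical connection of the Poincar\'e superspacetime.
\end{theorem}

In dimension eleven, constraints of this type give the field equations of supergravity instead (\cite{CL,Ho}).

\medskip
Section \ref{s:part} lets the odd part be a subspace $S'\subseteq S$, as proposed in \cite{Sa}. To find how large $S'$ can be is the supersymmetry gap problem, which is open in dimension eleven (\cite{DGS}). We determine the leading term in high dimension.

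\begin{theorem}\label{C}
Let $M_0$ be Lorentzian of dimension $n\geq4$, with positive Dirac current and no $R$-symmetry. If $M_0$ is not flat, then
\[
\dim S'<\half\dim S+n\min(n+1,50).
\]
For every $n$ and $S$ there is a non-flat example with $\dim S'=\half\dim S+1$.
\end{theorem}

Since $\dim S$ grows exponentially, the largest fraction of supersymmetry of a curved space tends to $\half$ as $n\to\infty$. We have not determined the exact additive term. For irreducible $S$ the bound has content only from $n=20$ on.

\medskip
\noindent{\bf Notation.} Vector spaces are finite dimensional. The symbol $\cyc$ denotes a cyclic sum over three arguments, with the signs of supergeometry. We write $n=\dim V\geq3$ and $m=\lfloor n/2\rfloor$.

\section{Preliminaries on superizations}\label{s:prel}

\subsection{Poincar\'e superalgebra}
Let $V$ be a real vector space with an inner product of any signature. A \emph{spinor module} $S$ is a non-zero direct sum of irreducible real spin or half-spin modules of $\so(V)$. Put
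\[
\fc:=\End_{\so(V)}(S),\qquad \fk:=\so(V)\oplus\fc\subseteq\End(S).
\]
A bilinear map $\Gamma:S\times S\to V$ is \emph{standard} if it is $\so(V)$-equivariant. If it is non-zero, its values span $V$. We do not require $\Gamma$ to be non-degenerate.

\begin{definition}[\cite{AC,B2}]
Let $\Gamma\neq0$ be standard and symmetric, and let $\fr\subseteq\fc$ be a Lie subalgebra preserving $\Gamma$ (the \emph{$R$-symmetry}). Put $\fp_0:=\so(V)\oplus\fr$ and $\fp_-:=V+S$, with $[s,t]=\Gamma(s,t)$ and $V$ central in $\fp_-$. The {\bf Poincar\'e superalgebra} is $\fp:=\fp_0\ltimes\fp_-$. The {\bf Poincar\'e superspacetime} is the simply connected Lie supergroup of $\fp_-$.
\end{definition}

\subsection{Adapted algebra of supersymmetry}
Let $M_0=G_0/H$ be a homogeneous pseudo-Riemannian manifold, with $G_0$ simply connected and $H$ connected, and let $V=\fg_0/\fh$.

\begin{definition}\label{adapted}
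A Lie superalgebra $\fg=\fg_0+S$ is {\bf adapted} to $M_0$ if $\fh$ acts on the spinor module $S$ through an injective map $\fh\to\so(V)\oplus\fc$ whose first component is the isotropy representation. Its {\bf Dirac current} is $\Gamma(s,t):=[s,t]\bmod\fh$. An \emph{adapted Lie algebra} is a $\bZ_2$-graded Lie algebra with the same property; its Dirac current is skew-symmetric.
\end{definition}

In \cite{Sa} the space is reductive, $S$ is an irreducible Clifford module, and the second component is zero. Injectivity costs nothing, because the kernel is an ideal of $\fg$ and can be factored out. The {\bf superization} defined by $\fg$ is $M=G/H$, where $G$ is the Lie supergroup of the pair $(G_0,\fg)$.

\begin{theorem}[\cite{Sa}]\label{santi}
\begin{itemize}
\item[1)] For an algebra adapted in the sense of \cite{Sa}, the superfunctions of $M$ are the sections of $\Lambda(S^*(M_0))$, where $S(M_0)=G_0\times_HS$. The map $x\mapsto\ad_x|_S$ defines a flat invariant connection $\nabla^{\cS}$ in $S(M_0)$. If $M_0$ is symmetric, the $\nabla^{\cS}$-parallel spinors are the values of the odd Killing fields.
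\item[2)] On a homogeneous supermanifold with reductive decomposition $\fg=\fh+\fm$, invariant linear connections correspond bijectively to even $H$-equivariant maps $\fm\to\mathfrak{gl}(\fm)$. The zero map gives the canonical connection, whose torsion is $-[\cdot,\cdot]_\fm$.
\end{itemize}
\end{theorem}

\section{The Jacobi identity on three spinors}\label{s:jac}

\subsection{Weights}
In this section all spaces are complexified and $m\geq6$. Fix a Cartan subalgebra $\ft\subseteq\so(V)$ and the usual basis $\epsilon_1,\dots,\epsilon_m$ of $\ft^*$. The roots are $\pm\epsilon_i\pm\epsilon_j$, together with $\pm\epsilon_i$ if $n$ is odd. The set $\Pi$ of weights of $V$ consists of the $\pm\epsilon_i$, together with $0$ if $n$ is odd. The non-zero weight spaces of $\fk$ are $\fk_0=\ft\oplus\fc$ and the root spaces $\fk_\alpha=\bC E_\alpha$.

The weights of $S$ are \emph{sign vectors} $\lambda\in\{\pm\half\}^m$. Let $d(\lambda,\mu)$ be the number of coordinates in which $\lambda$ and $\mu$ differ, and let $d'(\lambda,\mu)$ be the same number for the last $r:=m-1$ coordinates. We call the Weyl orbits of sign vectors \emph{classes}. There is one class if $n$ is odd. If $n$ is even there are two, and $\lambda,\mu$ are in the same class exactly when $d(\lambda,\mu)$ is even. A class \emph{occurs} if it consists of weights of $S$.

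The isotypic component of a class is $\Sigma\otimes W$, where $\Sigma$ is irreducible with one-dimensional weight spaces. So all weight spaces $S_\nu$ in the class are identified with $W$, and $h+c\in\ft\oplus\fc$ acts on $S_\nu$ as $\nu(h)+c|_W$. Moreover
\begin{equation}\label{minus}
E_\alpha:S_\nu\to S_{\nu+\alpha}\ \text{ is bijective if $\nu$ and $\nu+\alpha$ are sign vectors.}
\end{equation}
An operator \emph{kills} $\nu$ if it vanishes on $S_\nu$. A set of sign vectors is \emph{ample} if it meets every occurring class and, inside one occurring class, its differences span $\ft^*$.

\begin{lemma}\label{ample}
Let $A\in\fk_0$. If $A$ kills a weight of $S$, it is a scalar on each weight space of that class. If $A$ kills an ample set, then $A=0$.
\end{lemma}
\begin{proof}
Write $A=h+c$. It kills a weight $\nu$ exactly when $c|_W=-\nu(h)$. In the ample case this gives first $h=0$ and then $c=0$.
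\end{proof}

We need two facts about a standard current $\Gamma\neq0$.
\begin{itemize}
\item[$(\Gamma1)$] If $n=2m$ with $m$ even, both classes occur. Indeed $\lambda+\mu\in\Pi$ means $d(\lambda,\mu)=m-1$.
\item[$(\Gamma2)$] If $\Gamma$ is symmetric and $n\in\{13,14,15\}$, then $\Gamma(S_\lambda,S_\mu)\neq0$ implies $\dim S_\lambda=\dim S_\mu\geq2$. Indeed $\lambda$ and $\mu$ are in the same class, and in these dimensions the equivariant map $\Sigma\otimes\Sigma\to V$ is skew-symmetric (\cite{AC}).
\end{itemize}

\subsection{Vanishing theorem}

\begin{theorem}\label{key}
Let $\Gamma\neq0$ be standard and let $D:S\times S\to\End(S)$ be bilinear. Suppose that $\Gamma$ and $D$ are symmetric and $n\geq12$, or that they are skew-symmetric and $n\geq16$. If
\begin{gather}
D(s,t)u+D(t,u)s+D(u,s)t=0\quad\text{for all }s,t,u\in S,\label{J}\\
\textstyle\sum_iD(s_i,t_i)\in\fk\quad\text{whenever}\quad\sum_i\Gamma(s_i,t_i)=0,\label{K}
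\end{gather}
then $D=0$.
\end{theorem}

\begin{proof}
There are six steps. Note that $m\leq7$ happens only in the symmetric case.

\smallskip\noindent{\bf i)} \emph{Reduction to a small weight.}
The solutions $D$ form a submodule of $(S^*)^{\otimes3}\otimes S$, whose weights lie in $\bZ^m$. A non-zero module with such weights has the weight $0$ or, if $n$ is even, the weight $\epsilon_1$. So we may assume that $D$ has weight $\tau$, where $\tau=0$, or $n$ is even and $\tau=\epsilon_1$.

The operators in $D(S_\lambda,S_\mu)$ have weight $\lambda+\mu+\tau$. By \eqref{K} they lie in $\fk$ unless $\lambda+\mu\in\Pi$. No non-zero operator on $S$ has a weight with a coordinate equal to $2$. Hence $D(S_\lambda,S_\mu)=0$ except in the following cases:
\begin{equation}\label{allowed}
\begin{aligned}
&\tau=0: && d(\lambda,\mu)\geq m-2;\\
&\tau=\epsilon_1: && \lambda_1=\mu_1=-\half\ \text{ and }\ d'(\lambda,\mu)\in\{r-2,r\},\\
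& && \text{or }\ \lambda_1\neq\mu_1\ \text{ and }\ d'(\lambda,\mu)=r-1.
\end{aligned}
\end{equation}
Call $\lambda,\mu$ \emph{opposite} if $\lambda+\mu+\tau=0$. Steps ii)--v) show that $D$ vanishes on opposite pairs.

\smallskip\noindent{\bf ii)} \emph{Opposite pairs.}
Let $\lambda,\mu$ be opposite, and let $s\in S_\lambda$ and $t\in S_\mu$ be non-zero. Apply \eqref{J} with $u\in S_\nu$ and use \eqref{allowed}.
\begin{itemize}
\item[(a)] If $\tau=0$, then $D(s,t)$ kills $\nu$ when $3\leq d(\nu,\lambda)\leq m-3$. If $\tau=\epsilon_1$, it kills $\nu$ when $\nu_1=\half$ and $d'(\nu,\lambda)\notin\{1,r-1\}$, and when $\nu_1=-\half$ and $d'(\nu,\lambda)\notin\{0,2,r-2,r\}$.
\item[(b)] Let $d(\nu,\lambda)=2$, with $\nu_1=-\half$ if $\tau=\epsilon_1$. Then $D(u,s)=0$ and $\Gamma(t,u)=0$, so $D(t,u)\in\bC E_{\nu-\lambda}$. Hence $D(s,t)S_\nu\subseteq\bC E_{\nu-\lambda}s$. The same holds with $\mu,t$ in place of $\lambda,s$.
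\item[(c)] In the symmetric case $D(s,t)s=D(s,t)t=0$, because $D(s,s)=D(t,t)=0$.
\end{itemize}
If $\Gamma(s,t)=0$, then $A:=D(s,t)$ lies in $\fk_0$. In each of the next three steps we first show that $A=0$.

Suppose this is known and $\Gamma(S_\lambda,S_\mu)\neq0$. Write $\Gamma(s,t)=k(s,t)v_0$, where $v_0\in V$ is a fixed vector of weight $-\tau$. A bilinear map vanishing on all pairs with $k(s,t)=0$ is a multiple of $k$. Thus
\[
D(s,t)=k(s,t)D_\lambda
\]
for an operator $D_\lambda$ which kills the weights listed in (a). By \eqref{K}, any two of these operators differ by an element of $\fk_0$. We have one more property.
\begin{itemize}
\item[(d)] If $n\in\{13,14,15\}$, then $D_\lambda$ also kills $\lambda$, $\mu$ and the weights $\nu$ in (b).
\end{itemize}
Indeed, the vectors $s$ with $k(s,\cdot)\neq0$ span $S_\lambda$. So $D_\lambda$ kills $\lambda$ by (c). By $(\Gamma2)$ two such vectors $s,s'$ are independent, and then (b) and \eqref{minus} give $D_\lambda S_\nu\subseteq\bC E_{\nu-\lambda}s\cap\bC E_{\nu-\lambda}s'=0$. The argument for $\mu$ is the same.

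In steps iii) and iv), $L_j$ is the set of sign vectors $\nu$ with $d(\nu,\lambda)=j$.

\smallskip\noindent{\bf iii)} \emph{$n$ odd.}
If $m\geq7$, then $A$ kills the ample set $L_3\cup L_4$. If $m=6$, it kills $L_3$, so it is a scalar on $S_\lambda$. By (c) it then kills the ample set $L_0\cup L_3$. Hence $A=0$.

Since $\Gamma$ is onto and the Weyl group is transitive on sign vectors, $D_\lambda$ is defined for every $\lambda$. It kills $L_j\cup L_{j+1}\cup L_{j+2}$, where $j=3$ if $m\geq8$, and $j=2$ if $m=6,7$ by (d). Let $\tilde\lambda$ differ from $\lambda$ only in the first coordinate. Both $D_\lambda$ and $D_{\tilde\lambda}$ kill the ample set $\{\nu: d'(\nu,\lambda)\in\{j,j+1\}\}$, so they are equal. The other coordinates are treated alike, so $D_\lambda$ does not depend on $\lambda$. Every $\nu$ is at distance $3$ from some $\lambda$. Hence $D_\lambda=0$.

\smallskip\noindent{\bf iv)} \emph{$n$ even and $\tau=0$.}
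Here $\Gamma(s,t)=0$ always. Both classes occur: by $(\Gamma1)$ if $m$ is even, and because $d(\lambda,\mu)=m$ if $m$ is odd. If $m\geq8$, then $A$ kills the ample set $L_3\cup L_4\cup L_5$. If $m=7$, it kills $L_4$, so it is a scalar on $S_\lambda$. By (c) it then kills the ample set $L_0\cup L_3\cup L_4$.

Let $m=6$ and $A=h+c$. Since $A$ kills $L_3=-L_3$, there is a number $a$ with $\nu(h)=a(3-j)$ on $L_j$, and $c$ vanishes on the class of $L_3$. Let $W$ be the multiplicity space of the other class, and let $w,w'\in W$ correspond to $s,t$. Then (c) and (b) read
\[
cw=-3aw,\quad cw'=3aw',\quad (c+a)W\subseteq\bC w,\quad (c-a)W\subseteq\bC w'.
\]
If $\dim W=1$, the first two equations give $a=0$ and $c=0$. If $\dim W\geq2$, by bilinearity it is enough to treat independent $w,w'$. Then $4aw'=(c+a)w'\in\bC w$ gives $a=0$, and $cW\subseteq\bC w\cap\bC w'=0$. So $A=0$ for all $m$.

\smallskip\noindent{\bf v)} \emph{$n$ even and $\tau=\epsilon_1$.}
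Now $\lambda_1=\mu_1=-\half$ and $d(\lambda,\mu)=r\geq5$. In particular $r$ is even if only one class occurs. Choose two of the last $r$ coordinates, and let $\tilde\lambda$ be $\lambda$ with these two signs changed. Say that $\nu$ has \emph{type} $(\pm;a,b)$ if $\nu_1=\pm\half$ and $\nu$ differs from $\lambda$ in $a$ of the two chosen coordinates and in $b$ of the remaining $r-2$. Then
\[
d'(\nu,\lambda)=a+b,\qquad d'(\nu,\tilde\lambda)=2-a+b.
\]
Let $X$ be the set of all sign vectors of the following types:
\[
\begin{array}{l|l}
\text{both classes occur} & (+;0,0),\ (+;2,0),\ (+;1,1),\ (-;1,0),\ (+;1,2)\\ \hline
\text{one class, } r\geq8 & (+;0,3),\ (+;2,3),\ (+;1,2),\ (-;1,3)\\ \hline
\text{one class, } r=6 & (-;0,0),\ (-;2,0),\ (-;1,1),\ (+;1,2)
\end{array}
\]
In each row the first four types lie in one occurring class. The differences within the first three types span $\epsilon_2,\dots,\epsilon_m$, and the fourth type adds $\epsilon_1$. The fifth type of the first row lies in the other class. So $X$ is ample.

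In the first two rows $A$ kills $X$, by (a). In the third row $A$ kills all $\nu$ with $\nu_1=\half$ and $d'(\nu,\lambda)=3$. It is therefore a scalar on each weight space, and by (c) it kills $\lambda$ and $\mu$. These weights together form an ample set. Hence $A=0$.

Suppose that $\Gamma(S_\lambda,S_\mu)\neq0$. Even sign changes of the last $r$ coordinates belong to the Weyl group and fix $\tau$, so $D_{\tilde\lambda}$ is defined too. Both $D_\lambda$ and $D_{\tilde\lambda}$ kill $X$, by (a) and, in the third row, by (d). So $D_\lambda$ is unchanged by such sign changes. Now $D_\lambda$ kills $\nu$ if $\nu_1=\half$ and $d'(\nu,\lambda)\in\{2,3\}$. It also kills $\nu$ if $\nu_1=-\half$ and $d'(\nu,\lambda)\in\{1,4\}$, where for $r=6$ the value $4$ is covered by (d). Given any $\nu$, an even sign change of $\lambda$ leads to one of these cases. Hence $D_\lambda=0$.

\smallskip\noindent{\bf vi)} \emph{The other pairs.}
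Let $s\in S_\lambda$ and $t\in S_\mu$, where $\lambda,\mu$ satisfy \eqref{allowed} and $\alpha:=\lambda+\mu+\tau\neq0$. If $\tau=\epsilon_1$ we may assume $\mu_1=-\half$. The sign vector $\nu^0:=\lambda-\alpha$ is opposite to $\mu$, and $d(\nu^0,\lambda)\leq2$. By \eqref{J}, \eqref{allowed} and the previous steps, $D(s,t)$ kills $\nu^0$. By \eqref{minus},
\begin{equation}\label{test}
\text{an element of $\fk_\alpha$ which kills $\nu^0$ is zero.}
\end{equation}
Thus $D(s,t)=0$ if $\Gamma(s,t)=0$. In particular $D$ vanishes on all pairs of weights at distance at most $m-2$.

It remains to treat the case $\Gamma(S_\lambda,S_\mu)\neq0$. As before, $D(s,t)=k(s,t)D_{\lambda\mu}$, where $k$ is the coefficient of $\Gamma$ along a fixed vector of weight $\lambda+\mu$. The operator $D_{\lambda\mu}$ has weight $\alpha$. So it kills $\nu$ unless $\nu$ agrees with $\nu^0$ on the support of $\alpha$. For such a $\nu$ put $i=d(\nu,\nu^0)$. Then
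\[
\big(d(\nu,\lambda),\,d(\nu,\mu)\big)=
\begin{cases}(1+i,\ m-i)&\text{if }\tau=0,\\ (2+i,\ m-1-i)&\text{if }\tau=\epsilon_1.\end{cases}
\]
Both distances are at most $m-2$ for $i=2,3$ in the first case, and for $i=1,2$ in the second. By \eqref{J}, $D_{\lambda\mu}$ kills $\nu$ for these values of $i$. It also kills $\nu^0$.

Change two signs outside the support of $\alpha$, in both $\lambda$ and $\mu$. This is an element of the Weyl group fixing $\lambda+\mu$, so the new pair defines an operator $D_{\tilde\lambda\tilde\mu}$. It kills $\nu^0$, which for the new pair has $i=2$. By \eqref{K} and \eqref{test}, $D_{\tilde\lambda\tilde\mu}=D_{\lambda\mu}$. So $D_{\lambda\mu}$ is unchanged by any even number of such changes. As it kills one even and one odd value of $i$, it kills every $\nu$.
\end{proof}

\begin{corollary}\label{syz}
Let $n\geq12$ and let $\Gamma\neq0$ be standard and symmetric. A bilinear form $\ell$ on $V\times S$ with $\cyc\,\ell(\Gamma(s,t),u)=0$ is zero.
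\end{corollary}
\begin{proof}
Fix $s_0\neq0$ in $S$ and apply Theorem \ref{key} to $D(s,t)u=\ell(\Gamma(s,t),u)s_0$.
\end{proof}

\section{Superizations in dimension at least twelve}\label{s:main}

\subsection{Main theorem}
The following is the precise form of Theorem \ref{A}.

\begin{theorem}\label{main}
Let $\fg=\fg_0+S$ be adapted to $M_0=G_0/H$, with standard Dirac current $\Gamma$. Suppose that $n\geq12$ if $\fg$ is a Lie superalgebra, and that $n\geq16$ if it is a Lie algebra.
\begin{itemize}
\item[1)] If $\Gamma=0$, then $[S,S]=0$.
\item[2)] If $\Gamma\neq0$, then $[S,S]$ is an abelian ideal which is complementary to $\fh$ in $\fg_0$ and commutes with $S$. Hence
\[
\fg=\fh\ltimes(V+S),\qquad [s,t]=\Gamma(s,t),\qquad [V,V+S]=0,
\]
and $M_0$ is the flat space $V$. In the super case $M$ is the Poincar\'e superspacetime.
\end{itemize}
\end{theorem}

\begin{proof}
1) Here $[S,S]$ is an ideal of $\fg_0$ contained in $\fh$. It acts trivially on $V$, so it acts on $S$ through $\fc$ and preserves the weight spaces of $S\otimes\bC$. Let $s,t,u$ be weight vectors, the weight of $u$ being different from the other two. The Jacobi identity gives $[[s,t],u]=0$. Every class has more than two elements, so $[s,t]=0$ by Lemma \ref{ample}.

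2) Put $D(s,t):=\ad_{[s,t]}|_S$. Condition \eqref{J} is the Jacobi identity. Condition \eqref{K} holds because $\sum\Gamma(s_i,t_i)=0$ means $\sum[s_i,t_i]\in\fh$. By Theorem \ref{key}, the ideal $\fn:=[S,S]$ of $\fg_0$ commutes with $S$. It then commutes with $[S,S]$, so it is abelian. We have $\fn\cap\fh=0$ because $\fh$ acts faithfully on $S$, and $\fn+\fh=\fg_0$ because $\Gamma$ is onto. So $\fn\cong V$ and $G_0=H\ltimes V$. The translations act simply transitively on $M_0$ by isometries, and the supergroup of $V+S$ acts simply transitively on $M$.
\end{proof}

Conversely, every subalgebra $\fh\subseteq\fp_0$ gives an algebra as in 2), so the list is complete. In case 2) the space $M_0$ is automatically symmetric and $M$ is automatically reductive. The Nomizu maps of Theorem \ref{santi} therefore describe all invariant connections on $M$, with $\fm=V+S$. If there is no $R$-symmetry, $\nabla^{\cS}$ is the Levi-Civita connection and the generalized Killing spinors are parallel.

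\subsection{Sharpness}

\begin{example}\label{sharp}
The superalgebra $\mathfrak{osp}(8|4)$ is adapted to the universal cover of $AdS_4\times S^7$, with non-zero standard current (\cite{Sa,FS1}). The Lie algebra $\mathfrak e_8=\so(16)+\bR^{128}$ is adapted to $S^{15}$, also with non-zero standard current (\cite{F}). So Theorem \ref{main} fails for $n=11$ and for $n=15$ respectively. This completes the proof of Theorem \ref{A}.
\end{example}

\begin{example}
The current has to be standard. Let $G_0=\bR\times K$ have any left-invariant metric, let $H$ be trivial, and let $z$ span the factor $\bR$. For any inner product on $S$, the brackets $[\fg_0,S]=0$ and $[s,t]=\langle s,t\rangle z$ define an adapted algebra. Such spaces can be curved in every dimension $n\geq4$.
\end{example}

\subsection{Spencer cohomology}
Grade $\fp$ by giving $V$, $S$, $\fp_0$ the degrees $-2,-1,0$.

\begin{corollary}
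For $n\geq12$ we have $H^{2,2}(\fp_-,\fp)=0$, for every signature, spinor module, current $\Gamma\neq0$ and $R$-symmetry $\fr$.
\end{corollary}
\begin{proof}
A cocycle consists of maps $\alpha:\Lambda^2V\to V$, $\beta:V\to\End(S)$ and a symmetric map $\gamma:S\times S\to\fp_0$ such that
\[
\alpha(\Gamma(s,s),v)+2\Gamma(\beta_vs,s)+\gamma(s,s)v=0,\qquad \beta_{\Gamma(s,s)}s+\gamma(s,s)s=0.
\]
The coboundary of $\phi:V\to\fp_0$ has $\beta=\phi$ and $\gamma=-\phi\circ\Gamma$ (\cite{FS1,MF}). By the second equation and Theorem \ref{key}, $\beta\circ\Gamma+\gamma=0$. So $\beta$ takes values in $\fp_0$, and after subtracting its coboundary we have $\beta=\gamma=0$. The first equation then gives $\alpha=0$.
\end{proof}

\section{Superconnections without homogeneity}\label{s:conn}

\subsection{Torsion constraints}
Fix a Poincar\'e superalgebra $\fp$, and let $P_0\subseteq\mathrm{GL}(V)\times\mathrm{GL}(S)$ be the connected group of $\fp_0$. Let $M$ be a supermanifold of dimension $n|\dim S$ with a reduction of its frame bundle to $P_0$. The reduction splits the tangent sheaf as $\cV+\cS$. It defines a tensor field $\Gamma:\cS\times\cS\to\cV$ and a sheaf $\cP_0$ of endomorphisms with fibre $\fp_0$.

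\begin{definition}
A linear connection compatible with the reduction is {\bf constrained} if its torsion satisfies
\begin{equation}\label{constr}
T(s,t)=-\Gamma(s,t),\qquad T(v,s)\in\cS\qquad(s,t\in\cS,\ v\in\cV).
\end{equation}
\end{definition}

\begin{example}
By Theorem \ref{santi}, the canonical connection of a reductive superization with non-zero standard current is constrained. On the Poincar\'e superspacetime it is flat and its torsion is $-\Gamma$.
\end{example}

\subsection{Rigidity}
The following is the precise form of Theorem \ref{B}.

\begin{theorem}\label{rigid}
Let $n\geq12$ and let $\nabla$ be constrained. There is a unique even section $\phi$ of $\cV^*\otimes\cP_0$, extended by zero on $\cS$, such that $\nabla-\phi$ is flat with torsion $-\Gamma$. The pair $(M,\nabla-\phi)$ is locally isomorphic, together with its $P_0$-structure, to the Poincar\'e superspacetime with its canonical connection.
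\end{theorem}

\begin{proof}
We use the Bianchi identities
\begin{gather}
\cyc\,R(X,Y)Z=\cyc\,\big\{T(T(X,Y),Z)+(\nabla_XT)(Y,Z)\big\},\label{B1}\\
\cyc\,\big\{(\nabla_XR)(Y,Z)+R(T(X,Y),Z)\big\}=0.\label{B2}
\end{gather}
Let $v$ denote an even field, and $s,t,u$ odd fields, of a local frame in the reduction. The relations obtained below are linear with constant coefficients in the components of $T$ and $R$. After expanding the components in odd coordinates and evaluating at a point, we can apply Theorem \ref{key} and Corollary \ref{syz} to them. Note that $\nabla$ preserves $\cV$, $\cS$ and $\Gamma$, and that $R$ takes values in $\cP_0$.

\smallskip\noindent{\bf i)} By \eqref{constr} we have $(\nabla_sT)(t,u)=0$. So \eqref{B1} on $(s,t,u)$ says that
\[
D(s,t):=\big(R(s,t)+T(\Gamma(s,t),\cdot)\big)\big|_{\cS}
\]
satisfies \eqref{J}. It satisfies \eqref{K} as well, and therefore $D=0$. Since $\Gamma$ is onto, $T(v,\cdot)|_{\cS}$ is the action of a section $\phi(v)$ of $\cP_0$. As $\fp_0$ acts faithfully on $S$, this $\phi$ is the only one for which $\nabla-\phi$ has $T(v,s)=0$. In particular it is globally defined.

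\smallskip\noindent{\bf ii)} Replace $\nabla$ by $\nabla-\phi$, which is again constrained. Now $T(v,s)=0$, and step i) gives $R(s,t)=0$. So \eqref{B2} on $(s,t,u)$ reads $\cyc\,R(\Gamma(s,t),u)=0$. Corollary \ref{syz} gives $R(v,s)=0$.

\smallskip\noindent{\bf iii)} On $(s,t,v)$ the identities \eqref{B1} and \eqref{B2} now reduce to $T(\Gamma(s,t),v)=0$ and $R(\Gamma(s,t),v)=0$. Hence $T=-\Gamma$ and $R=0$.

\smallskip\noindent{\bf iv)} By the Frobenius theorem (\cite{DM}) there are local parallel frames in the reduction. Their fields satisfy $[X,Y]=-T(X,Y)$, which are the relations of $\fp_-$. Pair them with the left-invariant fields of the Poincar\'e superspacetime. On the product of the two supermanifolds the pairs span an involutive distribution, whose leaves are graphs of the required local isomorphisms.
\end{proof}

The theorem fails for $n=11$. The canonical connection on the superization of $AdS_4\times S^7$ is constrained, and the metric on the body is curved.

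\section{Algebras of supersymmetry with a smaller odd part}\label{s:part}

\subsection{Positive Dirac current}
Let $V$ be Lorentzian, with an orthonormal basis $e_0,\dots,e_{n-1}$ in which $e_0$ has square norm $-1$. A standard symmetric current is \emph{positive} if its $e_0$-component $\langle\cdot,\cdot\rangle$ is positive definite. The boost in the plane of $e_0,e_i$ acts on $S$ as $\half\sigma_i$, where $\sigma_i\sigma_j+\sigma_j\sigma_i=2\delta_{ij}$. Equivariance under this boost shows that $\sigma_i$ is symmetric and that
\begin{equation}\label{normal}
\Gamma(s,t)=\langle s,t\rangle e_0+\sum_{i\geq1}\langle\sigma_is,t\rangle e_i.
\end{equation}

\begin{lemma}[\cite{FH}]\label{hom}
If $0\neq\xi\in V^*$ and $\xi\circ\Gamma$ vanishes on $U\times U$ for a subspace $U\subseteq S$, then $\dim U\leq\half\dim S$.
\end{lemma}
\begin{proof}
By \eqref{normal}, the form $\xi\circ\Gamma$ has the eigenvalues $\xi_0\pm(\sum_{i\geq1}\xi_i^2)^{1/2}$, each on half of $S$. One of them is non-zero, so the form is definite on a subspace of half the dimension.
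\end{proof}

A {\bf restricted} adapted algebra is a Lie superalgebra $\fg=\fg_0+S'$ in which $\fh\subseteq\so(V)$, the odd part $S'$ is an $\fh$-submodule of $S$, and $[s,t]\bmod\fh$ is the restriction of a positive current $\Gamma$.

\subsection{A rank criterion}
The next result needs no equivariance. Its proof takes place on the cone $\Gamma(s,s)=0$, the nilpotence variety of \cite{ESW}.

\begin{proposition}\label{rank}
Let $\fg=\fg_0+\fg_\ou$ be a complex Lie superalgebra, $\fh\subseteq\fg_0$ a subalgebra of codimension $n$, and $\Gamma$ the odd bracket modulo $\fh$. Let $\cC$ be the cone of those $A\in\fh$ whose rank on $\fg_\ou$ is at most $\dim\fg_0$. Suppose that
\begin{itemize}
\item[1)] $\xi\circ\Gamma$ has rank at least $2n$, for every non-zero $\xi\in(\fg_0/\fh)^*$;
\item[2)] every non-zero $A\in\cC$ has rank at least $n+\dim\cC$ on $\fg_\ou$.
\end{itemize}
Then $[\fg_\ou,\fg_\ou]$ is complementary to $\fh$ and commutes with $\fg_\ou$.
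\end{proposition}

\begin{proof}
Put $N=\dim\fg_\ou$. Choose a basis $x_1,\dots,x_n$ of a complement of $\fh$, and write $[s,s]=\sum q_i(s)x_i+\gamma(s)$ with $\gamma(s)\in\fh$. Let $Y$ be the common zero set of the quadrics $q_i$. Let $Z$ be the union of the radicals of the forms in 1) and the kernels of the operators in 2). Both families are parametrized by projective varieties, of dimensions $n-1$ and $\dim\cC-1$. So $Z$ is closed and $\dim Z\leq N-n-1$. Every component of $Y$ has dimension at least $N-n$, and hence $Y\setminus Z$ is dense in $Y$.

Outside $Z$ the differentials $dq_i$ are independent. So $Y$ has codimension $n$, the $q_i$ form a regular sequence, and the scheme they define is generically reduced. It is Cohen--Macaulay, and therefore reduced (\cite[Ch.~18]{Ei}).

Let $s\in Y$ and $A=[s,s]=\gamma(s)$. The Jacobi identity gives $[A,u]=-2[[s,u],s]\in[\fg_0,s]$ for odd $u$, so $A\in\cC$. It also gives $[A,s]=0$. Hence $\gamma$ vanishes on $Y\setminus Z$, and so on $Y$. Its components are then quadrics in the ideal $(q_1,\dots,q_n)$, that is, linear combinations of the $q_i$. After adding elements of $\fh$ to the $x_i$, we have $[s,s]=\sum q_i(s)x_i$. Thus $[\fg_\ou,\fg_\ou]$ is the span of the $x_i$.

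Finally $\sum q_i(s)[x_i,s]=0$ for all $s$. The syzygies of a regular sequence are generated by the Koszul ones (\cite[Ch.~17]{Ei}), whose coefficients here are quadratic. So there is no linear syzygy, and $[x_i,s]=0$.
\end{proof}

\subsection{The fraction one half}

\begin{lemma}\label{kernel}
Let $n\geq50$. If $A\in\so(V\otimes\bC)$ has rank at least $26$ on $V\otimes\bC$, then its kernel on $S\otimes\bC$ has dimension at most $\frac{63}{128}\dim S$.
\end{lemma}
\begin{proof}
See the Appendix.
\end{proof}

\begin{theorem}\label{fraction}
Let $\fg=\fg_0+S'$ be a restricted adapted algebra with
\[
\delta:=\dim S'-\half\dim S\ \geq\ n\min(n+1,50).
\]
Then $\fg=\fh\ltimes(V+S')$ is a subalgebra of the Poincar\'e superalgebra, and $M_0$ is flat.
\end{theorem}

\begin{proof}
Let $0\neq\xi\in V^*$. Lemma \ref{hom}, applied to the radical of $\xi\circ\Gamma$ on $S'$, shows that this form has rank at least $\delta$. Let $0\neq A\in\fh$, with kernel $U$ on $S$. By equivariance $\Gamma(U,U)$ lies in the kernel of $A$ on $V$, which is a proper subspace. So $\dim U\leq\half\dim S$, and $A$ has rank at least $\delta$ on $S'$. The rank of a complex matrix is at least half the rank of its real part, and at least half that of its imaginary part. After complexification, all the ranks in Proposition \ref{rank} are therefore at least $\delta/2$.

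We have $\delta/2\geq2n$, which is condition 1). If $n\leq49$, then $\delta/2\geq n+\dim\so(V)$, which gives condition 2). Let $n\geq50$. Then $\dim S\geq2^{m-1}>64n(n+1)$. For $A\in\cC$, the kernel of $A$ on $S\otimes\bC$ has dimension at least
\[
\dim S'-\dim\fg_0>\half\dim S-\half n(n+1)>\tfrac{63}{128}\dim S.
\]
By Lemma \ref{kernel}, $A$ has rank at most $24$ on $V\otimes\bC$. Skew-symmetric matrices of rank at most $24$ form a variety of dimension at most $24n$. So $n+\dim\cC\leq25n\leq\delta/2$, and condition 2) holds again.

By Proposition \ref{rank}, $[S',S']$ is complementary to $\fh$ and commutes with $S'$. We conclude as in the proof of Theorem \ref{main}.
\end{proof}

The next example completes the proof of Theorem \ref{C}. It is modelled on the plane waves with extra Killing spinors in dimension eleven (\cite{GH}).

\begin{example}
Let $n\geq4$ and let $\Gamma$ be positive. Put $p=e_0-e_{n-1}$ and $q=e_0+e_{n-1}$, and let $E$ be the span of $e_1,\dots,e_{n-2}$. Let $S_\pm$ be the $\pm1$-eigenspaces of $\sigma_{n-1}$, and fix a unit spinor $Q\in S_+$. The spinors $\theta_i=\sigma_iQ$, for $i\leq n-2$, are orthonormal in $S_-$. For $s,t\in S_-$, formula \eqref{normal} gives
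\[
\Gamma(s,t)=\langle s,t\rangle p,\qquad\Gamma(Q,t)=\sum_{i\leq n-2}\langle\theta_i,t\rangle e_i,\qquad\Gamma(Q,Q)=q.
\]
Let $\fn=\bR p+E+S_-$ be the Heisenberg superalgebra whose non-zero brackets are $[e_1,e_2]=p$ and $[s,t]=\langle s,t\rangle p$. Define an odd operator on $\fn$ by
\[
\partial t=\Gamma(Q,t),\quad \partial e_1=-\theta_2,\quad \partial e_2=\theta_1,\quad \partial p=0,\quad\partial e_i=0\ \ (i\geq3).
\]
It is a derivation: the only identity that is not trivial is $[\partial e,t]+[e,\partial t]=0$ for $e=e_1,e_2$, and it holds by substitution. Let $\fg$ be the semidirect sum of $\fn$ and $\bR q+\bR Q$, where $[Q,Q]=q$, and where $Q$ and $q$ act as $\partial$ and $2\partial^2$. This is a restricted adapted algebra with $\fh=0$, $\fg_0=V$ and $S'=S_-+\bR Q$. So $\dim S'=\half\dim S+1$.

In $\fg_0$ we have $[q,e_1]=-2e_2$ and $[q,e_2]=2e_1$, while the inner product of $p$ and $q$ is $-2$. The metric of $G_0$ is therefore bi-invariant, and $G_0$ is the product of the Nappi--Witten group \cite{NW} with $\bR^{n-4}$. It is not flat, since
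\[
R(q,e_1)q=-\tfrac14[[q,e_1],q]=-e_1.
\]
\end{example}

\section{Appendix}

\subsection*{Proof of Lemma \ref{kernel}}
All spaces are complex. Let $g$ be the inner product and $\omega=g(A\cdot,\cdot)$.

If a symmetric form on a space $U$ has rank at least $5$, the bivectors of its totally isotropic planes span $\Lambda^2U$. For a non-degenerate form this holds because $\Lambda^2U$ is an irreducible module. The general case follows, since a non-degenerate complement of the radical is spanned by isotropic vectors.

We choose four pairs $x_k,y_k$ one after another. Let $U$ be the space of vectors orthogonal to the earlier pairs for both $g$ and $\omega$. It has codimension at most $12$. On $U$ the form $\omega$ has rank at least $2$, and $g$ has rank at least $n-24\geq5$. So we can choose $x_k,y_k\in U$ spanning a totally $g$-isotropic plane, with $\omega(x_k,y_k)\neq0$. The eight vectors span a totally $g$-isotropic space $L$ on which $\omega$ is non-degenerate.

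Write $V=L\oplus V_0\oplus L^*$, with $L^*$ isotropic and dual to $L$, and with $V_0$ orthogonal to both. Let $g_t\in\mathrm{SO}(V)$ act on the three summands by $t^{-1}$, $1$ and $t$. As $t\to0$, the form $t^2g_t^*\omega$ tends to the pull-back of $\omega|_L$ under the projection onto $L$. This limit is a non-degenerate bivector $A_0\in\Lambda^2L^*$. The dimension of the kernel on $S$ is constant for $t\neq0$, and it can only increase in the limit.

Since $n>16$, the restriction of $S$ to $\so(L\oplus L^*)$ is a multiple of $\Lambda^\bullet L^*$. There $A_0$ acts, up to a non-zero scalar, as exterior multiplication by a symplectic bivector. This is the Lefschetz operator in dimension $8$, and its kernel has dimension $\binom84+\binom83=126$ out of $256$. \qed

\end{document}
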